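# First ray connections between Hubbard trees: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sodré proved that, when one parameter of a postcritically finite quadratic mating moves along its vein, the first ray connection between the Hubbard trees appears at a parabolic parameter or at a tip. We give a short proof of his full trichotomy. The main step is an extremal principle: among ray pairs with one angle in a set of finite type, the infimum of the lengths along an orbit, if it is ever positive, is maximized by a periodic pair.

## 1. Introduction

Let $f_c(z)=z^2+c$, with filled Julia set $K_c$ and Julia set $J_c$, and let $\mathcal M$ be the Mandelbrot set. Let $\sigma$ be the doubling map on $\mathbb T=\mathbb R/\mathbb Z$. All filled Julia sets below are connected and locally connected, and $\gamma_c(t)$ is the landing point of the ray of angle $t$.

The *generalized Hubbard tree* $T_c$ is the union of the regular arcs joining points of the critical orbit. For postcritically finite (PCF) $c$, it is the Hubbard tree $H_c$. Put $A_c=\gamma_c^{-1}(T_c)$. A *tip* is a Misiurewicz parameter $c$ such that exactly one ray lands at the critical value $c$.

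Fix PCF parameters $c_1,c_2$. The *vein* $V$ is the regular arc in $\mathcal M$ from $0$ to $c_1$, ordered by $\prec$. In the formal mating $f_c\sqcup f_{c_2}$, the ray of angle $t$ joins $\gamma_c(t)$ to $\gamma_{c_2}(-t)$. A *connection for $c$* is an arc from $T_c$ to $H_{c_2}$ made of such rays, necessarily finitely many. It is *direct* if it is a single ray. So the direct connections are given by the angles in $A_c\cap(-A_{c_2})$.

**Theorem** (Sodré [So, Theorem 1.1]). *Exactly one of the following holds.*

1. *There is no connection for $c_1$.*
2. *There is a connection for $c_1$, but none for any $c\prec c_1$. The parameter $c_1$ is a tip, and every direct connection for $c_1$ has its angle in the grand orbit of the external angle of $c_1$.*
3. *There is a unique parabolic parameter $p_1\preceq c_1$ such that no $c\prec p_1$ has a connection and one of the angles $\theta_\pm$ of the parameter rays landing at $p_1$ is a direct connection for $c_1$.*

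Our conventions differ harmlessly from those of [So]. The existence of a connection in case 2 is implicit there. Veins there sometimes start at $1/4$, but $A_c$ is empty for $c\in[0,1/4]$. We start the critical orbit at $0$ rather than at $c$, which gives the same set $A_c$.

### Previous work

Milnor [M3] found the connections between the Hubbard trees in one mating by means of a Markov partition. Tao Li [Li] described $A_c$, for PCF $c$, as the set of angles whose orbits avoid finitely many arcs. Jung [J2] used forbidden arcs to bound ray connections in large families of matings.

To my knowledge, the only proof of the theorem is Sodré's [So, §§2.2, 4, 6, 7, 9, 10]. It builds an automaton for each tree, refines it until it carries an involution, and combines the two automata. It then translates characteristic points into a lexicographic condition on paths and constructs a minimal path by a case analysis. To change the parameter it proves monotonicity of characteristic laminations, using the quadratic minor lamination.

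### What is new

The theorem is Sodré's. The new contribution is the proof, and in particular Proposition 5, a closing argument on the circle that replaces the automata and the case analysis. It holds for every locally connected quadratic Julia set, so it applies at each point of the vein separately. Only periodic rays then have to be carried between parameters, and the classical theorem on wakes does this. We need neither the quadratic minor lamination, nor monotonicity of laminations, nor the no wandering triangles theorem.

We use no result proved in [So]. The facts quoted in §2 do not concern matings, and they are background in [So] as well. Unlike Sodré's proof, ours does not supply an algorithm for computing $p_1$.

## 2. Standard facts

A point is *biaccessible* if at least two rays land on it.

**(B1) Rays** [M1, §18]. The map $\gamma_c:\mathbb T\to J_c$ is continuous and onto, with
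$$\gamma_c(2t)=f_c(\gamma_c(t)),\qquad \gamma_c(t+\tfrac12)=-\gamma_c(t).$$
So $\sigma$ maps the angles of a point $z\ne0$ bijectively to those of $f_c(z)$. A periodic point of $J_c$ has finitely many angles, all periodic. Hence a preperiodic point has finitely many angles, all rational.

**(B2) Regular arcs** ([DH]; [Z, §1 and Lemma 1]). Two points of $K_c$ are joined by a unique regular arc. Every path in $K_c$ between them contains all the Julia points of this arc. A Julia point interior to a regular arc is biaccessible. For PCF $c$, the sets $H_c\subset f_c^{-1}(H_c)$ are finite trees whose arcs are regular.

**(B3) Orbit portraits** [M2, Theorems 1.1, 1.2, 1.4, Lemma 2.7]. A *root* is a parabolic parameter $p\neq1/4$. Two parameter rays, of angles $0<\theta_-(p)<\theta_+(p)<1$, land at $p$. They bound an open *wake* $W_p$, which does not contain $0$.

The *portrait* of a cycle lists the angles of each of its points. Portraits of biaccessible cycles correspond bijectively to roots. For $c\in\mathcal M$, the map $f_c$ has a cycle with the portrait of $p$ if and only if $c\in W_p\cup\{p\}$. In that case the rays $\theta_\pm(p)$ land together on the cycle, and $(\theta_-(p),\theta_+(p))$ is the shortest arc bounded by two rays landing together on it. Every angle of the portrait has $\theta_-(p)$ or $\theta_+(p)$ in its orbit.

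**(B4) Veins** ([S1, Theorem 5.6], [J1, Proposition 4.8], [R]; for Misiurewicz points, [S2, Corollary 6.5]). The arc $V$ exists, and $K_c$ is locally connected for all $c\in V$. If $c\prec c_1$ and $c\in J_c$, then the critical value $c$ is biaccessible. Every root on $V$ has $c_1$ in its wake.

Since $\mathcal M\cap\partial W_p=\{p\}$, it follows that for $c\in V$ and any root $p$,
$$c\in W_p\cup\{p\}\iff p\in V\text{ and }p\preceq c. \tag{1}$$

## 3. Ray pairs and sets of finite type

The lemmas of this section are variants of classical facts. The use of lengths goes back to Thurston [T].

Fix $c$ and write $f,\gamma$ for $f_c,\gamma_c$. A *ray pair* is an ordered pair $\ell=(s,t)\in\mathbb T^2$ with $\gamma(s)=\gamma(t)$, where $s=t$ is allowed. Ray pairs form a compact set, which is mapped into itself by $\sigma(s,t)=(2s,2t)$. Write $\bar\ell=(t,s)$.

Two pairs are *linked* if their four angles are distinct and alternate around the circle. Rays do not cross, so linked ray pairs land at the same point.

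The *length* $|\ell|\in[0,\frac12]$ is the distance from $s$ to $t$ in $\mathbb T$. The *short arc* of $\ell$ is the arc realizing this distance. Then
$$|\sigma\ell|=\min(2|\ell|,\,1-2|\ell|),$$
and a ray pair of length $\frac12$ lands at $0$. Our main quantity is
$$w(\ell)=\inf_{n\ge0}|\sigma^n\ell|.$$

**Lemma 1.** *Let $\ell$ be a ray pair whose length is not doubled by $\sigma$, that is, $|\ell|>\frac14$. Then $\sigma\ell$ lands on $T_c$. If $\ell$ does not land at $0$, the short arc of $\sigma\ell$ contains every angle of $c$.*

*Proof.* If $\ell$ lands at $0$, then $\sigma\ell$ lands at $c$. Otherwise its rays and landing point form a curve $\Gamma$ disjoint from $-\Gamma$. By symmetry, $0$ lies in the region between these curves. The image of this region is the sector bounded by $f(\Gamma)$ of angular width $1-2|\ell|<\frac12$, so this sector contains $c$. It is disjoint from its negative, so it does not contain $0$. Hence the regular arc from $0$ to $c$ passes through the landing point of $\sigma\ell$. ∎

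**Lemma 2.** *Let $\ell$ be a ray pair of positive length, landing at a point whose orbit avoids $0$. If $w(\ell)=0$, then $c$ lies in $J_c$ and has exactly one angle $\theta$, and the orbit of $\ell$ accumulates at $(\theta,\theta)$.*

*Proof.* No iterate has length $\frac12$, so all iterates have positive length. Thus the length reaches a new minimum at infinitely many times $n$. Along these times, $|\sigma^n\ell|\to0$ and $|\sigma^{n-1}\ell|\to\frac12$. By compactness some ray pair has length $\frac12$, so $0$ and $c$ lie in $J_c$. By Lemma 1, the short arcs of these $\sigma^n\ell$ contain every angle of $c$. ∎

Say that a compact set $X\subset\mathbb T$ with $\sigma X\subset X$ is *of finite type* if there is a finite set $S$ of rational angles with the following property:

> **(FT)** If $s\in X$, $2t\in X$, and some arc containing $s$ and $t$ misses $S$, then $t\in X$.

The set $S$ can always be enlarged. So negatives and finite intersections of sets of finite type are of finite type. The next lemma is a form of Li's description of $A_c$.

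**Lemma 3.** *If $c$ is PCF, then $A_c$ is of finite type.*

*Proof.* Put $H=H_c$ and $H'=f^{-1}(H)$. Let $Q$ consist of the critical orbit and the branch points of $H'$. This finite set is forward invariant, because a noncritical branch point of $H'$ maps to a branch point of $H\subset H'$. Let $E$ consist of the points of $H'\cap J_c$ that lie in $Q$ or on the boundary of a Fatou component centred in $Q$. Then $E$ is also finite and forward invariant. By (B1), $S=\gamma^{-1}(E)$ is a finite set of rational angles.

Suppose $\gamma(s)\in H$ and $\gamma(t)\in H'\setminus H$. The arc of $H'$ between these points leaves $H$ at an endpoint of $H$ or at a branch point of $H'$. So it contains a point of $Q$, and hence a point of $E$. By (B2), every circle arc from $s$ to $t$ meets $S$. ∎

**Lemma 4.** *Let $Z$ be of finite type. If the orbit of some $s\in Z$ accumulates at a nonperiodic angle $\theta$, then $\theta$ is a limit of periodic angles of $Z$.*

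*Proof.* Enlarge $S$ so that it is forward invariant and contains $0$ and $\frac12$. The angle $s$ must be irrational, so its iterates $s_n=2^ns$ avoid $S$. Choose $i<j$ with $s_i,s_j$ arbitrarily close to $\theta$ and in the same component $D$ of $\mathbb T\setminus S$.

Pull $D$ back along $s_j,s_{j-1},\dots,s_i$. Each pullback is an arc that meets $Z$ and misses $S$. By (FT), the resulting inverse branch $g$ of $\sigma^{j-i}$ maps $D\cap Z$ into itself. It contracts by a factor of at least $2$. Hence $g^k(s_j)$ converges to a periodic angle of $Z$ within $2\operatorname{dist}(s_i,s_j)$ of $s_j$. ∎

## 4. The extremal principle

**Proposition 5.** *Let $K_c$ be connected and locally connected, and let $X$ be of finite type. Let $P$ be the set of ray pairs of $f_c$ whose first angle lies in $X$. If $w$ is positive somewhere on $P$, then it attains its maximum on $P$ at a periodic pair.*

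The idea is to cut a nonperiodic orbit between two successive record minima of the length and close it up. The error made in closing up equals the drop in length, so the new orbit never becomes shorter than the second record.

*Proof.* Give $\mathbb T^2$ the metric $d$ that adds the distances in the two coordinates. Length is $1$-Lipschitz for $d$.

The set $P$ is compact and forward invariant, $w$ is upper semicontinuous, and $w\circ\sigma\ge w$. So $w$ attains a maximum $\mu>0$ on $P$, and the maximizers form a compact forward invariant set. Let $L$ be a minimal nonempty compact forward invariant subset of it. Then $\sigma L=L$, every orbit in $L$ is dense in $L$, and the least length in $L$ is $\mu$.

Suppose that $L$ is not a periodic orbit. By (B1), no pair of $L$ lands at a preperiodic point. Hence all angles occurring in $L$ are irrational, and the iterates of any pair of $L$ land at distinct points.

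**Step 1: the shortest pair.** Take $m\in L$ with $|m|=\mu$. Since $|\sigma m|\ge\mu$, we have $\mu\le\frac13$. Let $I$ be the closed short arc of $m$, and put $C=\mathbb T\setminus I$.

The pairs $\sigma^km$, $k\ge1$, do not land with $m$ and have length at least $\mu$. So they have both angles in $C$. They accumulate at $m$. A ray pair with one angle in $I$ and one in $C$ would therefore be linked with infinitely many of them. This is impossible, since they land at distinct points. Thus no ray pair joins $I$ to $C$. In particular:

> **(a)** Every ray pair of length at least $\mu$, other than $m$ and $\bar m$, has both angles in $C$.

**Step 2: lifting.** The set $\sigma^{-1}(C)$ consists of two opposite open arcs $C_0,C_1$, at distance $\mu/2$ from each other. Let $m'\in L$ be a preimage of $m$. Its length is not $\mu/2$, so its angles are the two endpoints of one $C_i$. A ray pair joining $C_0$ to $C_1$ would be linked with $m'$. Its image would then land with $m$, contrary to Step 1.

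By (B1), $\gamma(2s)=\gamma(2t)$ implies that $\gamma(s)$ equals $\gamma(t)$ or $\gamma(t+\frac12)$. We conclude:

> **(b)** If $\sigma q$ is a ray pair with both angles in $C$, then $q$ is a ray pair if and only if its angles lie in the same $C_i$.

By (a), a pair in $L\setminus\{m,\bar m\}$ of length $\mu$ would have its whole short arc in $C$. By (b), its preimage in $L$ would have length $\mu/2$, which is too short. Hence:

> **(c)** Every pair in $L\setminus\{m,\bar m\}$ has length greater than $\mu$.

**Step 3: an almost closed orbit.** Let $S$ be as in (FT) for $X$. Choose $0<\varepsilon<\mu/2$ smaller than the distance from $S$ to the compact set of angles occurring in $L$. By (c) and compactness, there is $\eta>0$ such that every pair of $L$ shorter than $\mu+\eta$ is within $\varepsilon$ of $L\cap\{m,\bar m\}$.

Choose $\ell=\sigma^km$ with $k\ge1$ and $d(\ell,m)<\min(\varepsilon,\eta)$. By (c), $\ell$ and all its iterates are longer than $\mu$. Since $w(\ell)=\mu$, there is a first $n\ge1$ with $|\sigma^n\ell|<|\ell|$. Put $\delta=|\ell|-|\sigma^n\ell|$. Then
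$$0<\delta<\varepsilon,\qquad |\ell|-\delta>\mu .$$

Both $\ell$ and $\sigma^n\ell$ have their angles in $C$, within $\varepsilon$ of the two ends of $I$. So their short arcs contain $I$. The pairs are not linked, so these arcs are nested, and the two gaps between their endpoints add up to $\delta$. There are two cases.

- If $\sigma^n\ell$ is near $m$, then $d(\sigma^n\ell,\ell)=\delta$. Put $F=\{\sigma^j\ell:0\le j<n\}$.
- Otherwise $\bar m\in L$ and $d(\sigma^n\ell,\bar\ell)=\delta$. Then $\bar\ell=\sigma^k\bar m\in L$. Put $F=\{\sigma^j\ell,\ \sigma^j\bar\ell:0\le j<n\}$.

In both cases $F$ is a finite subset of $L$. Every pair in $F$ has length at least $|\ell|$ and lies within $\delta$ of $\sigma F$. Every pair in $\sigma F$ is longer than $\mu$.

**Step 4: a better orbit.** Let
$$N=\{q\in P: d(q,F)\le\delta\}.$$
This set is compact and nonempty, and its pairs have length at least $|\ell|-\delta>\mu$.

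We claim that $N\subset\sigma N$. Given $q\in N$, choose $e\in F$ with $d(q,\sigma e)\le2\delta$. Halving the displacement gives $q'\in\mathbb T^2$ with $\sigma q'=q$ and $d(q',e)\le\delta$.

By (a), both $q$ and $\sigma e$ have their angles in $C$. By (b), the angles of $e$ lie in one $C_i$. Since $\delta<\mu/2$, the angles of $q'$ lie in the same $C_i$. So $q'$ is a ray pair, by (b) again. Since $\delta<\varepsilon$, the first angles of $e$ and $q'$ are joined by an arc missing $S$. By (FT), the first angle of $q'$ lies in $X$. Thus $q'\in N$, which proves the claim.

It follows that $N$ contains arbitrarily long orbit segments. By compactness it contains the whole forward orbit of some $q$. Then $w(q)\ge|\ell|-\delta>\mu$, contradicting the definition of $\mu$. So $L$ is a periodic orbit. ∎

## 5. Proof of the theorem

Put $X=-A_{c_2}$, which is of finite type by Lemma 3. For $c\in V$, let $P_c$ be the set of ray pairs of $f_c$ with first angle in $X$. Let $\mu(c)$ be the maximum of $w$ on $P_c$, or $0$ if $P_c$ is empty. Let $\mathcal R$ be the set of roots $p\in V$ such that $\theta_-(p)$ or $\theta_+(p)$ lies in $X$.

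**Claim A.** *If $c\in V$ is not a tip and has a connection, then $\mu(c)>0$.*

Let $s$ be the angle of the first ray of the connection, so that $\gamma_c(s)\in T_c$. The other end of this ray lies on $H_{c_2}$ or is biaccessible. A positive length cannot double forever, so Lemma 1 for $c_2$ gives $2^ns\in X$ for all large $n$.

Since $c$ is not a tip, (B4) shows that the critical value is biaccessible or lies outside $J_c$. By (B1), $f_c$ therefore maps biaccessible points to biaccessible points. Together with (B2), this shows that all points of $T_c\cap J_c$ are biaccessible. So $\gamma_c(2^ns)$ is biaccessible for every $n$. For large $n$ its orbit avoids $0$, since a critical point in $J_c$ is not periodic. It is then the landing point of a pair $\ell\in P_c$ of positive length, and $w(\ell)>0$ by Lemma 2.

**Claim B.** *Let $c_1$ be a tip with angle $\theta$. If a direct connection for $c_1$ has its angle $s$ outside the grand orbit of $\theta$, then $\mu(c_1)>0$.*

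By (B1), $2^k\theta$ is the only angle of $f_{c_1}^k(c_1)$. So the point $\gamma_{c_1}(s)\in H_{c_1}$ lies outside the grand orbit of $0$, and it is biaccessible by (B2).

Suppose $\mu(c_1)=0$. By Lemma 2, the orbit of $s$ accumulates at $\theta$, which is strictly preperiodic. Lemma 4, applied to $Z=A_{c_1}\cap X$, gives a periodic angle in $Z$ outside the finite orbit of $\theta$. It lands on $H_{c_1}$ and off the critical orbit, hence at a biaccessible periodic point. So $P_{c_1}$ contains a periodic pair of positive length. Such a pair has $w>0$, a contradiction.

**Claim C.** *Let $p\in\mathcal R$ and $p\preceq c\preceq c_1$. Then $\theta_-(p)$ or $\theta_+(p)$ is a direct connection for $c$, and $\mu(c)\ge\theta_+(p)-\theta_-(p)$.*

By (1) and (B3), $\ell_p=(\theta_-(p),\theta_+(p))$ is a periodic ray pair of $f_c$, and no pair in its orbit is shorter. So $w(\ell_p)=\theta_+(p)-\theta_-(p)$. Lemma 1, applied to its predecessor in the orbit, shows that $\ell_p$ lands on $T_c$. One of its angles lies in $X$, so $\ell_p$ or $\bar\ell_p$ lies in $P_c$. Both assertions follow.

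**Claim D.** *If $c\in V$ and $\mu(c)>0$, then $\mathcal R$ has a first element $p_1$, and $p_1\preceq c$.*

By Proposition 5, $\mu(c)=w(\ell)$ for a periodic pair $\ell\in P_c$. Let $p_1$ be the root corresponding to the portrait of its landing cycle. By (B3) and (1), $p_1\preceq c$. Since $X$ is forward invariant, (B3) also gives $p_1\in\mathcal R$.

Suppose that $p\in\mathcal R$ and $p\prec p_1$. Then $p_1\in W_p$, so the angles $\theta_\pm(p_1)$ lie in the open arc $(\theta_-(p),\theta_+(p))$. Their landing point $z\in J_c$ is not that of $\ell_p$, because the two portraits differ. Hence all angles of $z$ lie in this open arc. Some iterate of $\ell$ lands at $z$, so
$$\mu(c)=w(\ell)<\theta_+(p)-\theta_-(p).$$
This contradicts Claim C.

**Conclusion.** Suppose first that $\mathcal R$ is empty. Then case 3 fails, and $\mu$ vanishes on $V$ by Claim D. No $c\prec c_1$ is a tip, by (B4), so none has a connection, by Claim A. If $c_1$ has no connection, we are in case 1 and not in case 2. If it has one, Claims A and B put us in case 2 and not in case 1.

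Suppose now that $\mathcal R$ is nonempty. By Claims C and D it has a first element $p_1$, and $\mu(c)=0$ for all $c\prec p_1$. By Claim A, no $c\prec p_1$ has a connection. By Claim C, one of $\theta_\pm(p_1)$ is a direct connection for every $c$ with $p_1\preceq c\preceq c_1$. So $p_1$ has both properties in case 3.

Any parabolic $p\preceq c_1$ with both properties lies in $\mathcal R$, so $p\succeq p_1$. Also $p\preceq p_1$, since $p_1$ has a connection. This proves uniqueness. Finally, $p_1\prec c_1$, because a PCF parameter is not parabolic. Both $p_1$ and $c_1$ have connections, so cases 1 and 2 fail. ∎
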